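\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\SSy}{\mathrm{SSy}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fg}[1]{{\cong^{\mathrm{fg}}_{#1}}}
\newcommand{\Etr}{E_\infty^{\mathrm{tr}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\define}[1]{\textbf{#1}}

\title[Finitely generated models of arithmetic]{The Complexity of Classifying Finitely Generated Models of Arithmetic}
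\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every completion $T$ of Peano arithmetic, isomorphism of finitely generated models of $T$ is not universal among countable Borel equivalence relations. This answers a question of Coskey and Kossak, who expected the opposite. The relation is in fact incomparable with the universal treeable equivalence relation. We also determine which strongly ergodic equivalence relations reduce to it, and deduce that its Borel complexity determines the sets represented in $T$. In particular, there are continuum many completions whose classification problems are pairwise incomparable.
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated structure is described up to isomorphism by the type of a generating tuple. The description is not canonical, since another generating tuple will usually have another type. However, there are only countably many tuples to choose from, so the classification problem becomes a Borel equivalence relation with countable classes. For finitely generated groups, this relation is as complicated as such a relation can be. Models of Peano arithmetic ($\PA$) can code a great deal of information, and one would expect the same of them. In this article we show that this expectation is wrong.

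Classification problems are compared as follows.

\begin{definition}
Let $E$ and $E'$ be equivalence relations on standard Borel spaces $X$ and $X'$. A Borel map $f\colon X\to X'$ is a \define{homomorphism} if $x\mathrel{E}y$ implies $f(x)\mathrel{E'}f(y)$. It is a \define{reduction} if the converse holds as well, and we write $E\leq_B E'$ if a reduction exists. A \define{weak reduction} between countable Borel equivalence relations is a countable-to-one homomorphism.
\end{definition}

There are three standard benchmarks among the countable Borel equivalence relations, see~\cite{JKL}. They are eventual equality $E_0$ on $2^\omega$, the universal treeable relation $\Etr$, and the universal relation $E_\infty$, and they satisfy $E_0<_B\Etr<_B E_\infty$. Here a relation is \define{treeable} if its classes are the components of an acyclic Borel graph.

Let $T$ be a completion of $\PA$. A model of $T$ is \define{finitely generated} if it is the Skolem closure $K(a)$ of one of its elements. We write $\fg{T}$ for isomorphism on these models. The study of this relation was initiated by Coskey and Kossak~\cite[Section 3]{CK}, whose article contains the following bounds. The lower one is due to Schmerl.

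\begin{theorem}[\cite{CK}]\label{thm:CK}
For every completion $T$ of $\PA$, $E_0\leq_B\fg{T}\leq_B E_\infty$.
\end{theorem}

Coskey and Kossak left open whether $\fg{T}$ is bireducible with $E_\infty$, and considered this likely. As far as we know, neither bound has been improved since. We answer their question and describe the position of $\fg{T}$ in more detail.
\begin{enumerate}
\item There is no completion $T$ with $E_\infty\leq_B\fg{T}$. Even $\Etr$ does not reduce to $\fg{T}$, and weak reductions do not help (Theorem~\ref{thm:notuniversal}). Nor does $\fg{T}$ reduce to $\Etr$ (Proposition~\ref{prop:nottreeable}). So both inequalities in Theorem~\ref{thm:CK} are strict.
\item Up to null sets and stable orbit equivalence, the strongly ergodic relations below $\fg{T}$ are exactly those induced by the nonstandard finite symmetric groups of the finitely generated models of $T$ (Theorem~\ref{thm:characterization}).
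\item Let $\Rep(T)$ be the family of all sets $\{i\in\omega: T\vdash\phi(\underline{i})\}$. If $\fg{T}\leq_B\fg{T'}$, then $\Rep(T')\subseteq\Rep(T)$ (Theorem~\ref{thm:rep}). Hence continuum many pairwise incomparable complexities occur (Corollary~\ref{cor:antichain}).
\end{enumerate}
The last item contrasts with isomorphism of arbitrary countable models and of countable recursively saturated models. The complexity of those two problems is independent of $T$~\cite{CK}. Table~\ref{table:results} collects the comparisons.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|}
\hline
$E$ & $E\leq_B\fg{T}$ & $\fg{T}\leq_B E$ & Reference\\
\hline\hline
$E_0$ & yes & no & \cite{CK}, Prop.~\ref{prop:nottreeable}\\
$\Etr$ & no & no & Thm.~\ref{thm:notuniversal}, Prop.~\ref{prop:nottreeable}\\
$E_\infty$ & no & yes & Thm.~\ref{thm:notuniversal}, \cite{CK}\\
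$\fg{T'}$ & only if & only if & Thm.~\ref{thm:rep}\\
 & $\Rep(T)\subseteq\Rep(T')$ & $\Rep(T')\subseteq\Rep(T)$ & \\
\hline
\end{tabular}
\medskip
\caption{The position of $\fg{T}$ for an arbitrary completion $T$.}
\label{table:results}
\end{table}

Finitely generated models also appear in the Scott analysis of arithmetic by Gonzalez, \L{}e\l{}yk, Rossegger, and Szlufik~\cite[Section 4]{GLRS}. They proved that the finitely generated models of $\PA$ are exactly those with a $d\text{-}\Sigma^{\mathrm{in}}_{\omega+1}$ Scott sentence. Their idea is to play two facts against each other. By Ehrenfeucht's lemma, the complete type of a generator is realized only once. On the other hand, a model realizes every type of bounded complexity that is coded in its standard system. We also apply the first fact, in the presence of a measure on the space of types. It turns measurable dynamics on types into definable dynamics on the prime model, up to a small error. There, any theorem of finite combinatorics provable in $\PA$ can be used against a proposed reduction. Overspill, which underlies the second fact, lets us recover a standard system from an equivalence relation.

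We set up the passage from measurable to definable maps in Section~\ref{sec:types}. In Section~\ref{sec:colorings} we combine it with a coloring argument to answer the question of Coskey and Kossak. Section~\ref{sec:loeb} treats strongly ergodic relations, and Section~\ref{sec:completions} compares different completions.

\section{Types and definable permutations}\label{sec:types}

Fix a completion $T$ of $\PA$ and let $\M$ be its prime model. Unless another model is named, \define{definable} means definable in $\M$. Parameters make no difference here. A \define{coded} set is a bounded definable set. Cardinalities of coded sets and sums over them are computed in the model. Our arguments about coded sets use only counting and induction, so they can be carried out in $\PA$. When a coded object has to be chosen, we take the one with the least code. This keeps all constructions definable.

Let $S_T$ be the compact metrizable space of complete $1$-types of $T$. We identify definable sets with clopen subsets of $S_T$. Likewise, a definable integer-valued function with a standard bound is a continuous function on $S_T$. A definable function $g\colon M\to M$ acts continuously on $S_T$ by $g\,\tp(a)=\tp(g(a))$.

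For $p\in S_T$, let $K(p)$ be the model generated by a realization of $p$, and put
\[ p\mathrel{E_T}q\iff K(p)\cong K(q).\]
Passing between a model and the type of a generator shows that $E_T$ and $\fg{T}$ are Borel bireducible~\cite[Section 3]{CK}. We therefore work with $E_T$. \define{Ehrenfeucht's lemma}~\cite[Theorem 1.7.2]{KS} states that $a$ is the only realization of $\tp(a)$ in $K(a)$.

\begin{lemma}\label{lem:ehrenfeucht}
Let $p,q\in S_T$.
\begin{enumerate}
\item If $p\mathrel{E_T}q$, then $q$ has exactly one realization in $K(p)$. In particular, if moreover $gp=hp=q$ for definable functions $g$ and $h$, then $p$ contains the formula $g(v)=h(v)$.
\item $p\mathrel{E_T}q$ if and only if $gp=q$ for some definable involution $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\mathrel{E_T}q$, then $K(p)=K(a)=K(b)$ for some $a\models p$ and $b\models q$. Item (1) is Ehrenfeucht's lemma for $b$.

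For the forward direction of (2), we may assume that $p\neq q$, as we count the identity as an involution. Write $b=s(a)$ and $a=t(b)$, and choose $U\in p\setminus q$. The set $D=\{v\in U: s(v)\notin U\land t(s(v))=v\}$ belongs to $p$. Let $g$ be $s$ on $D$, $t$ on $s(D)$, and the identity elsewhere. The backward direction is immediate.
\end{proof}

Thus $E_T$ is a countable Borel equivalence relation. Any weak reduction $f\colon X\to S_T$ can be made injective without changing the $E_T$-classes of its values. Indeed, by the Lusin--Novikov theorem, $X$ is a disjoint union of Borel sets $X^i$, $i\in\omega$, on which $f$ is injective. For $x\in X^i$ we replace $f(x)=\tp(a)$ by $\tp(\langle a,i\rangle)$.

A countable Borel equivalence relation $E$ on a standard probability space $(X,\mu)$ is \define{measure preserving} if $\mu$ is invariant under its \define{full group} $[E]$, the group of Borel bijections of $X$ whose graphs are contained in $E$. We refer to~\cite{KM} for the basic facts about such relations. For the rest of this section, fix a measure preserving $E$ and an injective homomorphism $f$ from $E$ to $E_T$, and let $\nu=f_*\mu$.

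\begin{lemma}\label{lem:pasting}
Let $r\colon X\to X$ be Borel with $r(x)\mathrel{E}x$ for all $x$, and let $\eps>0$. There are a compact $C\subseteq f(X)$ with $\nu(C)>1-\eps$ and a definable function $h$ such that $hf(x)=f(r(x))$ whenever $f(x)\in C$. Moreover, there are $m\in\omega$ and a partition of $M$ into $m$ definable sets, on each of which $h$ agrees with a definable involution.
\end{lemma}

\begin{proof}
Partition the Borel set $f(X)$ according to the first definable involution that sends $f(x)$ to $f(r(x))$. By inner regularity, there are compact subsets $C_1,\dots,C_m$ of distinct parts whose union $C$ has measure greater than $1-\eps$. Separate the $C_j$ by a clopen partition of $S_T$, and use the corresponding involution on each piece.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $s_1,\dots,s_d\in[E]$ be involutions and let $\eps>0$. There are definable involutions $g_1,\dots,g_d$ with the following properties.
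\begin{enumerate}
\item The set $X_0=\{x: g_if(x)=f(s_ix)\text{ for all }i\}$ has measure greater than $1-\eps$.
\item There is a definable partition of $M$ into coded sets, called \define{blocks}, each of which is invariant under every $g_i$.
\item $|\nu(g_iD)-\nu(D)|\leq\eps$ for all $i$ and all definable $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pasting} to $s_i$ and $\eps/(4d)$ to obtain $C_i$ and $h_i$. If $f(x)$ and $f(s_ix)$ both lie in $C_i$, then $h_ih_if(x)=f(x)$. By Lemma~\ref{lem:ehrenfeucht}, $f(x)$ then contains the $h_i$-invariant set $\{v:h_ih_iv=v\}$. Let $g_i$ be $h_i$ on this set and the identity elsewhere. These involutions satisfy (1) with $\eps/2$ in place of $\eps$.

To arrange (2), work in $\M$. Let $n_0=0$, and let $n_{j+1}$ be the least number that exceeds $n_j$ and all $g_iv$ with $v<n_j$. Say that the elements of $[n_j,n_{j+1})$ have level $j$. Each $g_i$ raises levels by at most one. Being an involution, it also lowers them by at most one. Fix a standard $m>4/\eps$. For some residue $e$, the set of elements whose level is congruent to $e-1$ or $e$ modulo $m$ has $\nu$-measure at most $2/m<\eps/2$. Cut $M$ into intervals at the points $n_j$ with $j\equiv e \pmod m$. Redefine $g_iv=v$ whenever $v$ and $g_iv$ lie in different intervals. Now (1) and (2) hold.

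Finally, $\nu(g_iD)=\mu\{x:g_if(x)\in D\}$ and $\nu(D)=\mu\{x:f(s_ix)\in D\}$. So (3) follows from (1).
\end{proof}

\section{From colorings to non-universality}\label{sec:colorings}

Let $\Lambda=\langle s_1,s_2,s_3\mid s_1^2=s_2^2=s_3^2=1\rangle$, whose Cayley graph is the $3$-regular tree. This group is residually finite, so it acts freely by left translation on its profinite completion $\widehat\Lambda$. The orbit relation $E_\Lambda$ is treeable and preserves the Haar measure. We will show that it does not weakly reduce to $E_T$.

Every measurable coloring of $\widehat\Lambda$ is close to one that is computed by a finite quotient. We construct a definable coloring that no finite quotient can predict along a long path. Colorings of this kind are usually obtained from the Lov\'asz local lemma, as in~\cite{AGHR,RU}. We use Rosenfeld's counting method~\cite{Ros} instead. That such colorings can obstruct measurable constructions over actions of low complexity was shown by Bernshteyn~\cite{Ber} for amenable groups. Finite quotients were used to separate treeable relations by Hjorth~\cite{Hjo}.

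Fix a primitive recursive list $(Q_\ell,q_\ell,\chi_\ell)_{\ell\geq1}$ of all triples, up to isomorphism, consisting of a finite $\Lambda$-set $Q$, a point $q\in Q$, and a map $\chi\colon Q\to\{1,\dots,9\}$.

\begin{definition}
Let $g_1,g_2,g_3$ be definable involutions. A \define{path} of length $\ell\geq1$ consists of distinct elements $v_0,\dots,v_\ell$ and labels $i_1,\dots,i_\ell\in\{1,2,3\}$ with $v_j=g_{i_j}v_{j-1}$. A coloring $c$ is \define{predictable} along this path if
\[ c(v_j)=\chi_\ell(s_{i_j}\cdots s_{i_1}q_\ell)\quad\text{for all }0\leq j\leq\ell.\]
\end{definition}

\begin{lemma}\label{lem:coloring}
Suppose that $g_1,g_2,g_3$ satisfy Item (2) of Lemma~\ref{lem:approx}. Then there is a definable $c\colon M\to\{1,\dots,9\}$ that is not predictable along any path.
\end{lemma}

\begin{proof}
Paths do not leave blocks, so it is enough to color one block $V$, working in $\M$. For coded $U\subseteq V$, call a coloring of $U$ \emph{good} if it is not predictable along any path contained in $U$. Let $G(U)$ be the number of good colorings of $U$. We show by induction on $|U|$ that
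\[ G(U)\geq 6\,G(U\setminus\{v\})\quad\text{for all }v\in U.\]

The good colorings of $U\setminus\{v\}$ have $9\,G(U\setminus\{v\})$ extensions to $U$. An extension that is not good is predictable along some path $P\subseteq U$ through $v$. It is then determined by $P$ and by its restriction to $U\setminus P$, which is good. If $P$ has length $\ell$, then $\ell$ applications of the induction hypothesis give $G(U\setminus P)\leq6^{-\ell}G(U\setminus\{v\})$. A path through $v$ is determined by its labels and the position of $v$, so there are at most $(\ell+1)3^\ell$ such paths of length $\ell$. Hence
\[ G(U)\geq\Bigl(9-\sum_{1\leq\ell<|U|}(\ell+1)2^{-\ell}\Bigr)G(U\setminus\{v\})\geq6\,G(U\setminus\{v\}).\]
As $G(\emptyset)=1$, it follows that $G(V)>0$.
\end{proof}

\begin{theorem}\label{thm:notuniversal}
For every completion $T$ of $\PA$, there is no weak reduction from $E_\Lambda$ to $E_T$. In particular, neither $\Etr$ nor $E_\infty$ is Borel reducible to $\fg{T}$.
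\end{theorem}

\begin{proof}
Suppose that $f$ is a weak reduction. We may assume that it is injective. Let $\mu$ be the Haar measure. Apply Lemma~\ref{lem:approx} to $s_1,s_2,s_3$ with $\eps=1/8$, and take $c$ from Lemma~\ref{lem:coloring}. Then $c\circ f$ is a Borel coloring of $\widehat\Lambda$. Approximating its color classes by clopen sets, we find a continuous finite quotient $\rho\colon\widehat\Lambda\to Q$ and a map $\chi\colon Q\to\{1,\dots,9\}$ such that
\[ Y=\{x\in X_0: c(f(x))=\chi(\rho(x))\}\]
has measure greater than $3/4$.

Consider the acyclic graph on $Y$ that joins $x$ to $s_ix$ whenever both lie in $Y$. The integral of its degree function is
\[ \sum_{i=1}^3\mu(Y\cap s_iY)\geq3(2\mu(Y)-1)>2\mu(Y).\]
A finite tree has average degree less than $2$. So if all components were finite, then averaging over them would bound this integral by $2\mu(Y)$. Thus some component is infinite, and there are distinct $x_0,x_1,\ldots\in Y$ and labels $i_j$ with $x_j=s_{i_j}x_{j-1}$.

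Choose $\ell\in\omega$ such that $(Q_\ell,q_\ell,\chi_\ell)\cong(Q,\rho(x_0),\chi)$. In $K(f(x_0))$, let $v_0$ realize $f(x_0)$ and put $v_j=g_{i_j}v_{j-1}$. Since $Y\subseteq X_0$, each $v_j$ realizes $f(x_j)$. These types are distinct, so $v_0,\dots,v_\ell$ is a path. By the definition of $Y$,
\[ c(v_j)=\chi(\rho(x_j))=\chi_\ell(s_{i_j}\cdots s_{i_1}q_\ell).\]
So $c$ is predictable along a path of length $\ell$ in $K(f(x_0))$. By elementarity the same holds in $\M$, contradicting the choice of $c$.
\end{proof}

\section{Strongly ergodic relations and models of $\PA$}\label{sec:loeb}

Theorem~\ref{thm:notuniversal} excludes one particular relation. We now identify the relations that do reduce to $E_T$, under the following hypothesis.

\begin{definition}
A measure preserving relation $E$ on $(X,\mu)$ is \define{strongly ergodic} if for every $\delta>0$ there are $\eta>0$ and involutions $s_1,\dots,s_d\in[E]$ with the following property. Every Borel set $A$ with $\mu(A\triangle s_iA)\leq\eta$ for all $i$ satisfies $\mu(A)\leq\delta$ or $\mu(A)\geq1-\delta$.
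\end{definition}

This is the usual condition that almost invariant sequences of sets are trivial, and it implies ergodicity. Two ergodic measure preserving relations are \define{stably orbit equivalent} if their restrictions to some Borel sets of positive measure are isomorphic via a Borel bijection that preserves null sets in both directions.

\subsection{Loeb relations}

Our examples are countable versions of Loeb's measure spaces~\cite{Loeb}.

\begin{definition}
Let $K\models\PA$ be finitely generated and $0<n\in K$. Let $\Omega(K,n)$ be the Stone space of the algebra of subsets of $[0,n)$ coded in $K$. It carries the Borel probability measure $\lambda$ given on clopen sets by the standard part $\lambda(D)=\st(|D|/n)$. The permutations of $[0,n)$ coded in $K$ form a countable group that acts on $\Omega(K,n)$ and preserves $\lambda$. We denote its orbit relation by $L(K,n)$. If $n$ is nonstandard, we call $L(K,n)$ a \define{Loeb relation} of $K$.
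\end{definition}

These relations sit inside $E_T$. Let $\pi$ be a definable function all of whose fibers are coded, let $q\in\pi(S_T)$, and let $K=K(b)$ with $b\models q$. In $K$, put $F=\pi^{-1}(b)$ and $n=|F|$, and identify $F$ with $[0,n)$ by its increasing enumeration.

Every coded subset of $F$ has the form $t(b)$ for a Skolem term $t$, and so is the trace on $F$ of the definable set $\{v:v\in t(\pi v)\}$. Moreover, a definable set contains $F$ if and only if it contains $\pi^{-1}(U)$ for some $U\in q$. By Stone duality we may therefore identify
\begin{equation}\label{eq:fiber}
\Omega(K,n)=\{p\in S_T:\pi p=q\},\qquad \lambda(D)=\st\bigl(|D\cap F|/|F|\bigr).
\end{equation}
In the same way, the coded permutations of $F$ are the restrictions of the definable permutations $g$ with $\pi g=\pi$. Hence $L(K,n)\subseteq E_T$. By Lemma~\ref{lem:ehrenfeucht}, two coded permutations agree at a point $p\in\Omega(K,n)$ if and only if they agree on a set belonging to $p$.

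Every pair $(K,n)$ with $K\models T$ arises like this. Indeed, write $K=K(a)$ and $n=t(a)$, where $t$ is everywhere positive. Let $\pi\langle z,u\rangle=\langle z,0\rangle$ if $u<t(z)$, let $\pi$ be the identity elsewhere, and take $b=\langle a,0\rangle$.

\begin{proposition}\label{prop:nottreeable}
For every completion $T$ of $\PA$, $\fg{T}\not\leq_B\Etr$. In particular, $\fg{T}\not\leq_B E_0$.
\end{proposition}

\begin{proof}
Take a finitely generated $K\models T$ with a nonstandard element $m$. Let $n$ be the order of the group $\mathrm{SL}_3(\mathbb Z/m\mathbb Z)$ as computed in $K$. The standard group $\mathrm{SL}_3(\mathbb Z)$ embeds in this group. So left multiplication gives a free measure preserving action of $\mathrm{SL}_3(\mathbb Z)$ on $\Omega(K,n)$, whose orbit relation is contained in $E_T$. By a theorem of Adams and Spatzier~\cite{AS}, a free probability measure preserving action of an infinite group with property (T) has a non-treeable orbit relation. Among countable Borel equivalence relations, treeability passes to subrelations and is closed downwards under $\leq_B$~\cite[Proposition 3.3]{JKL}. The result follows.
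\end{proof}

The next lemma is a version of Ehrenfeucht's lemma for random elements of a fiber.

\begin{lemma}\label{lem:agree}
Under the identification \eqref{eq:fiber}, $E_T$ and $L(K,n)$ agree on a $\lambda$-conull Borel set.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega(K,n)$. For a definable involution $g$, let $\Omega_g$ be the set of all $p\in\Omega$ such that $gp\in\Omega$ and $p$ contains the formula $\pi gv<\pi v$. We show that $\Omega_g$ is null.

Fix a standard $k\geq1$ and define $c\colon M\to\{1,\dots,k\}$ by recursion. Let $c(z)$ be the least $j$ such that at most $|\pi^{-1}(z)|/k$ elements $v\in\pi^{-1}(z)$ satisfy $\pi gv<z$ and $c(\pi gv)=j$. Then the set
\[ D=\{v:\pi gv<\pi v\land c(\pi gv)=c(\pi v)\}\]
has $\lambda(D)\leq1/k$. If $a$ realizes a type in $\Omega_g$, then $\pi a$ and $\pi ga$ both realize $q$, so they have the same color. Thus $\Omega_g\subseteq D$. As $k$ was arbitrary, $\lambda(\Omega_g)=0$.

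Now let $p,p'\in\Omega\setminus\bigcup_g\Omega_g$ be $E_T$-equivalent, say $p'=gp$ for an involution $g$. Let $a\models p$. Since $p\notin\Omega_g$ we have $\pi ga\geq\pi a$, and since $p'\notin\Omega_g$ we have $\pi a\geq\pi ga$. Redefine $g$ to be the identity on the $g$-invariant set $\{v:\pi gv\neq\pi v\}$. The resulting involution preserves $\pi$ and still sends $p$ to $p'$.
\end{proof}

\begin{lemma}\label{lem:strongerg}
Every Loeb relation $L(K,n)$ is strongly ergodic.
\end{lemma}

\begin{proof}
We carry out the usual counting argument for expanders in $K$. Fix a standard rational $\delta>0$ and a standard $d>2/\delta$. For $0<\alpha<1$, the binomial theorem bounds the number of subsets of $[0,n)$ of size at most $\alpha n$ by $(\alpha^{-\alpha}(1+\alpha))^n$. So there is a standard rational $\eta>0$ such that at most $2^{\delta n/2}$ subsets have size at most $3\eta n$.

Suppose that $\delta n\leq|D|\leq(1-\delta)n$. There are at least $2^{\delta n}$ sets of the same size as $D$. Hence the proportion of permutations $h$ with $|hD\triangle D|\leq3\eta n$ is at most $2^{-\delta n/2}$. Since $2^n2^{-d\delta n/2}<1$, there are $h_1,\dots,h_d$ such that every such $D$ satisfies $|h_iD\triangle D|>3\eta n$ for some $i$.

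Write each $h_i$ as a product of two coded involutions. By approximation with clopen sets, every Borel $A$ with $\delta<\lambda(A)<1-\delta$ satisfies $\lambda(A\triangle sA)\geq3\eta/2$ for one of these $2d$ involutions $s$.
\end{proof}

\subsection{From inequalities on coded sets to inequalities on measures}

Let $g_1,\dots,g_d$, $\nu$, and $\eps$ be as in Lemma~\ref{lem:approx}. For coded sets $A$ and $B$ put
\begin{align*}
\partial A&=\{(v,i):v\in A\land g_iv\notin A\},\\
e(A,B)&=|\{(v,i):v\in A\land g_iv\in B\}|.
\end{align*}
Since the $g_i$ are involutions, $e(A,B)=e(B,A)$. The next lemma rests on the duality between flows and cuts, used in the same way by Block and Weinberger~\cite{BW} in their study of amenability.

\begin{lemma}\label{lem:transfer}
Let $N\in\omega$, and let $\phi$ be a definable integer-valued function with a standard bound. If $\sum_{v\in A}\phi(v)\leq N|\partial A|$ for every coded $A$, then $\int\phi\,d\nu\leq Nd\eps$.
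\end{lemma}

\begin{proof}
Work in a block $V$. Consider the tuples of functions $u_i\colon V\to\{-N,\dots,N\}$ with $u_i(g_iv)=-u_i(v)$, and write $u=\sum_iu_i$. Choose a tuple minimizing $\sum_{v\in V}\max(\phi(v)-u(v),0)$. We claim that $\phi\leq u$.

Suppose that $\phi(v_0)>u(v_0)$. Let $A$ be the set of points reachable from $v_0$ by steps from $v$ to $g_iv$ with $u_i(v)<N$. If some $v_1\in A$ had $\phi(v_1)<u(v_1)$, we could send one more unit of flow along a shortest such route from $v_0$ to $v_1$. This raises $u(v_0)$ by one, lowers $u(v_1)$ by one, and changes no other value of $u$, contradicting minimality. So $\phi\geq u$ on $A$. Moreover, $u_i(v)=N$ for all $(v,i)\in\partial A$, and the flow inside $A$ cancels. Thus $\sum_A\phi>\sum_Au=N|\partial A|$, contrary to the hypothesis.

Doing this in every block gives definable functions $u_i$ on $M$ with $\phi\leq\sum_iu_i$. Each $u_i+N$ is a sum of $2N$ indicator functions of definable sets. So Item (3) of Lemma~\ref{lem:approx} gives
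\[ 2\int u_i\,d\nu=\int u_i\,d\nu-\int u_i\circ g_i\,d\nu\leq2N\eps.\]
Summing over $i$ finishes the proof.
\end{proof}

\subsection{Characterizing the strongly ergodic relations below $E_T$}

The main step is to show that strong ergodicity forces a homomorphism to produce a Loeb measure.

\begin{proposition}\label{prop:rigidity}
Let $E$ be strongly ergodic on $(X,\mu)$, and let $f$ be an injective homomorphism from $E$ to $E_T$. Then there are $\pi$ and $q$ as in \eqref{eq:fiber} such that $\nu=f_*\mu$ and $\lambda$ are not mutually singular.
\end{proposition}

\begin{proof}
We cut $M$ into the smallest possible pieces that have small boundary. Strong ergodicity will imply that most of $\nu$ lives on the pieces of a single type. If $\nu$ were concentrated on a negligible part of these pieces, then smaller pieces would have been available.

Let $\delta=1/100$, and take $\eta$ and $s_1,\dots,s_d$ from the definition of strong ergodicity. Fix a standard integer $N\geq4/\eta$ and put $\eps=1/(500Nd)$. Obtain $g_1,\dots,g_d$ and $X_0$ from Lemma~\ref{lem:approx}.

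Partition each block $V$ into \emph{cells} $F_0,F_1,\dots$ as follows. Let $U_j=V\setminus\bigcup_{i<j}F_i$. If $U_j\neq\emptyset$, let $F_j$ be a nonempty subset of $U_j$ of least cardinality such that
\begin{equation}\label{eq:folner}
N\,e(F_j,U_j\setminus F_j)\leq|F_j|.
\end{equation}
Such a set exists because $U_j$ itself satisfies this inequality. By minimality,
\begin{equation}\label{eq:minimal}
|A|\leq N\,e(A,U_j\setminus A)\quad\text{whenever }A\subseteq U_j\text{ and }|A|<|F_j|.
\end{equation}
Let $F(v)$ be the cell containing $v$, and let $\pi v=\min F(v)$. For $v\in F_j$, let $o(v)$ be the number of $i$ with $g_iv\in U_{j+1}$.

\begin{claim}\label{claim:boundary}
$\int o\,d\nu\leq1/N+d\eps$.
\end{claim}

\begin{proof}
Let $A$ be coded, and suppose that $A'=A\cap F_j$ is nonempty. Put $A''=F_j\setminus A'$. By \eqref{eq:folner} and \eqref{eq:minimal},
\[ N\sum_{F_j}o\leq|F_j|\quad\text{and}\quad|A''|\leq N\,e(A'',A')+N\sum_{A''}o.\]
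Hence $\sum_{A'}(No-1)\leq N\,e(A',A'')$. Summing over the cells that meet $A$ gives $\sum_A(No-1)\leq N|\partial A|$. Now apply Lemma~\ref{lem:transfer}.
\end{proof}

\begin{claim}\label{claim:small}
If $A$ is coded, then at most $N|\partial A|$ elements $v\in A$ satisfy $|F(v)|>|A|$.
\end{claim}

\begin{proof}
Consider a block containing such an element, and let $j$ be least with $|F_j|>|A|$. All such elements of this block lie in $A\cap U_j$. By \eqref{eq:minimal}, $|A\cap U_j|\leq N\,e(A\cap U_j,U_j\setminus A)$. Sum over the blocks.
\end{proof}

We now pull the cells back to $X$. By Lemma~\ref{lem:ehrenfeucht}, for each $y\in[x]_E$ the type $f(y)$ has a unique realization $a_y$ in $K(f(x))$. For $y,z\in[x]_E$, write
\[ y\prec z\iff\pi a_y<\pi a_z,\qquad y\mathrel{R}z\iff\pi a_y=\pi a_z.\]
These relations do not depend on the choice of $x$ in its class. They are Borel, since they can be read off from $f(z)$ and any definable involution sending $f(z)$ to $f(y)$. Clearly $R$ is an equivalence relation contained in $E$.

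\begin{claim}\label{claim:captured}
For every $\gamma\in[E]$, $\mu\{x:\gamma x\mathrel{R}x\}\geq9/10$.
\end{claim}

\begin{proof}
We show that $\mu\{x:\gamma x\prec x\}\leq5\delta$. The claim follows by applying this to both $\gamma$ and $\gamma^{-1}$.

By Lemma~\ref{lem:pasting}, there is a definable function $k$ with $kf(x)=f(\gamma x)$ outside a set of measure $\eps$. Let $B=\{v:\pi kv<\pi v\}$. Given a coloring $c\colon M\to\{0,1\}$, put
\begin{align*}
B_0&=\{v\in B:c(kv)=c(v)\},\\
t(v)&=|\{i:g_iv\in F(v)\land c(v)=0\land c(g_iv)=1\}|.
\end{align*}
We define $c$ on one cell at a time, in increasing order of the minima of the cells. When a cell $F$ is reached, $c(kv)$ is already defined for all $v\in F\cap B$. Choose $c$ on $F$ so as to minimize $N\sum_Ft+|F\cap B_0|$.

Let $A'\subseteq F$ be coded. Compare $c$ with the two colorings obtained by making it constant on $A'$. For each of them, the new value of $\sum_Ft$ is at most $\sum_{F\setminus A'}t+e(A',F\setminus A')$. Each $v\in A'\cap B$ belongs to the new $B_0$ for exactly one of them, and $B_0\cap(F\setminus A')$ does not change. Adding the two inequalities given by minimality, we get
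\[ 2N\sum_{A'}t+2|A'\cap B_0|-|A'\cap B|\leq2N\,e(A',F\setminus A').\]
For a coded set $A$, sum this over the sets $A'=A\cap F$. Lemma~\ref{lem:transfer} then yields
\begin{equation}\label{eq:energy}
2N\int t\,d\nu+2\nu(B_0)-\nu(B)\leq2Nd\eps.
\end{equation}
In particular, $\int t\,d\nu\leq1/(2N)+d\eps$.

Let $P_i$ be the set of $v$ for which the index $i$ is counted in $o(v)$ or in $t(v)$. By Claim~\ref{claim:boundary}, $\nu(P_i)\leq3/(2N)+2d\eps$. If $c(v)\neq c(g_iv)$, then $v\in P_i\cup g_iP_i$. So by Lemma~\ref{lem:approx},
\[ \mu\{x:c(f(x))\neq c(f(s_ix))\}\leq2\nu(P_i)+2\eps\leq3/N+6d\eps\leq\eta.\]
By strong ergodicity, $c\circ f$ is constant outside a set of measure at most $\delta$. Thus $c(f(x))=c(f(\gamma x))$ outside a set of measure at most $2\delta$, and so $\nu(B\setminus B_0)\leq2\delta+\eps$. Using \eqref{eq:energy} again,
\[ \nu(B)=\bigl(2\nu(B_0)-\nu(B)\bigr)+2\nu(B\setminus B_0)\leq2Nd\eps+4\delta+2\eps.\]
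Finally, $\mu\{x:\gamma x\prec x\}\leq\nu(B)+\eps\leq4\delta+5Nd\eps=5\delta$.
\end{proof}

The next claim is a case of a result of Ioana, Kechris, and Tsankov~\cite{IKT}, versions of which go back to Popa. We include the short argument.

\begin{claim}\label{claim:Y}
There is a Borel set $Y$ with $\mu(Y)\geq1/2$ on which $E$ and $R$ agree.
\end{claim}

\begin{proof}
Let $\Delta\leq[E]$ be a countable group generating $E$. Consider the Hilbert space of square integrable measurable fields $\xi(x)\in\ell^2([x]_E/R)$. The group $\Delta$ acts on it unitarily by $(\gamma\xi)(x)=\xi(\gamma^{-1}x)$. Let $\xi_0(x)$ be the basis vector at $[x]_R$. By Claim~\ref{claim:captured}, $\|\gamma\xi_0-\xi_0\|^2\leq1/5$ for all $\gamma\in\Delta$. The vector $\xi$ of least norm in the closed convex hull of $\Delta\xi_0$ is invariant, and $\|\xi-\xi_0\|^2\leq1/5$.

By Markov's inequality, $Y=\{x:\|\xi(x)-\xi_0(x)\|^2<1/2\}$ has measure at least $3/5$. After removing a null set, $E$-equivalent $x,y\in Y$ satisfy $\xi(x)=\xi(y)$. Hence $\|\xi_0(x)-\xi_0(y)\|<\sqrt2$, which means that $x\mathrel{R}y$.
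\end{proof}

The map $x\mapsto\pi f(x)$ is $R$-invariant, so it is $E$-invariant on $Y$. By ergodicity, we may assume that it has a constant value $q$ on $Y$. Let $\lambda$ be the measure associated with $\pi$ and $q$ in \eqref{eq:fiber}. Assume towards a contradiction that $\nu$ and $\lambda$ are mutually singular. After removing another null set from $Y$, we have $\lambda(f(Y))=0$.

By ergodicity, we may discard an invariant null set and find a Borel map $r\colon X\to Y$ that is the identity on $Y$ and satisfies $r(x)\mathrel{E}x$. Apply Lemma~\ref{lem:pasting} to $r$ and $\eps$ to obtain $C$, $h$, and $m$. The set $h(C)\subseteq f(Y)$ is compact and $\lambda$-null. So it is contained in a clopen set $D$ with $\lambda(D)<1/m$. Then $q$ contains the formula $m|D\cap\pi^{-1}(z)|<|\pi^{-1}(z)|$. Remove from $D$ all cells for which this inequality fails. Since $\pi p=q$ for all $p\in h(C)$, we still have $h(C)\subseteq D$.

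Let $W=h^{-1}(D)$, so that $C\subseteq W$. The set $W$ is partitioned into the sets $A_F=h^{-1}(D\cap F)$, where $F$ ranges over the cells. As $h$ is pieced together from $m$ involutions, each $A_F$ is coded and
\begin{equation}\label{eq:smaller}
|A_F|\leq m|D\cap F|<|F|.
\end{equation}
For $v\in A_F$, let $\beta(v)$ be the number of $i$ with $g_iv\notin A_F$. Put $\beta=0$ outside $W$. Finally, let $W_0=\{v\in W:hv=v\}$.

We estimate $\nu(W_0)$ and $\int\beta\,d\nu$. If $x\in Y$ and $f(x)\in C$, then $hf(x)=f(x)$, so $f(x)\in W_0$ by Lemma~\ref{lem:ehrenfeucht}. Thus $\nu(W_0)\geq1/2-\eps$. Next, suppose that $x\in X_0$ and that $f(x),f(s_ix)\in C$. Then $a_x$ and $g_ia_x=a_{s_ix}$ both lie in $W$, and $h$ sends them to $a_{r(x)}$ and $a_{r(s_ix)}$. These two elements lie in the same cell by Claim~\ref{claim:Y}. So the index $i$ is not counted in $\beta(a_x)$. It follows that $\int\beta\,d\nu\leq3d\eps$.

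Now let $A$ be coded. Every $v\in A_F\cap W_0$ has $F(v)=F$. By \eqref{eq:smaller} and Claim~\ref{claim:small},
\[ |A\cap A_F\cap W_0|\leq N|\partial(A\cap A_F)|.\]
Summing over $F$ gives $|A\cap W_0|\leq N|\partial A|+N\sum_A\beta$. By Lemma~\ref{lem:transfer},
\[ 1/2-\eps\leq\nu(W_0)\leq Nd\eps+N\int\beta\,d\nu\leq4Nd\eps.\]
This contradicts the choice of $\eps$.
\end{proof}

\begin{theorem}\label{thm:characterization}
Let $T$ be a completion of $\PA$, and let $E$ be a strongly ergodic measure preserving relation on a nonatomic space $(X,\mu)$. The following are equivalent.
\begin{enumerate}
\item The restriction of $E$ to some conull Borel set is Borel reducible to $\fg{T}$.
\item $E$ is stably orbit equivalent to a Loeb relation of a finitely generated model of $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). After discarding an invariant null set, we have an injective reduction $f$ from $E$ to $E_T$. Take $\pi$ and $q$ from Proposition~\ref{prop:rigidity}, and let $K$, $n$, and $\lambda$ be as in \eqref{eq:fiber}. By the Lebesgue decomposition, there is a Borel set $A\subseteq f(X)\cap\Omega(K,n)$ on which $f_*\mu$ and $\lambda$ are nonzero and equivalent. Since $f_*\mu$ has no atoms, $n$ is nonstandard. By Lemma~\ref{lem:agree}, we may assume that $E_T$ and $L(K,n)$ agree on $A$. Then $f\colon f^{-1}(A)\to A$ witnesses (2).

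Assume (2). By Lemma~\ref{lem:agree}, the restriction of $E$ to some Borel set $A$ of positive measure reduces to $E_T$. The saturation of $A$ is conull by ergodicity. Sending each of its points to an equivalent point of $A$ in a Borel way, we obtain (1).
\end{proof}

\section{Separating the completions of $\PA$}\label{sec:completions}

By Theorem~\ref{thm:characterization}, a reduction from $\fg{T}$ to $\fg{T'}$ matches each Loeb relation of $T$ with one of $T'$. To use this, we show that a Loeb relation of $K$ determines the \define{standard system} $\SSy(K)$, the family of traces on $\omega$ of sets definable with parameters in $K$. The proof combines overspill with a familiar use of property (T): two homomorphisms that are close on the generators are uniformly close. Compare~\cite{Oza,Hjo}.

Let $\mathbb F_2\langle x,y\rangle$ be the ring of polynomials over $\mathbb F_2$ in two noncommuting variables. Let $\Gamma$ be the group generated by the elementary $3\times3$ matrices over this ring. It is generated by the involutions $e_{jk}(1)$, $e_{jk}(x)$, and $e_{jk}(y)$ for $j\neq k$. We list them as $s_1,\dots,s_d$. The word problem of $\Gamma$ is decidable, and we can compute from $i\in\omega$ a word for
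\[ w_i=e_{12}(yx^iy).\]

Ershov and Jaikin-Zapirain~\cite[Theorem 1.1]{EJ} proved that the group generated by the elementary $3\times3$ matrices over any finitely generated unital ring has property (T). Hence there is a constant $\kappa$ such that, for every unitary representation of $\Gamma$, every vector $\xi$, and every $\gamma\in\Gamma$,
\begin{equation}\label{eq:kazhdan}
\|\gamma\xi-\xi\|^2\leq\kappa\max_{j\leq d}\|s_j\xi-\xi\|^2.
\end{equation}

\begin{definition}
Let $E$ be measure preserving and $Z\subseteq\omega$. A \define{$Z$-action} in $E$ is a Borel action of $\Gamma$ on a Borel set of positive measure such that every orbit is contained in an $E$-class, $w_i$ fixes every point if $i\in Z$, and $w_i$ fixes no point if $i\notin Z$.
\end{definition}

\begin{proposition}\label{prop:ssy}
Let $L=L(K,n)$ be a Loeb relation and $Z\subseteq\omega$. The following are equivalent.
\begin{enumerate}
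\item $Z\in\SSy(K)$.
\item Every Borel set of positive measure contains the domain of a $Z$-action in $L$.
\item There is a $Z$-action in $L$.
\end{enumerate}
In particular, if $L(K,n)$ and $L(K',n')$ are stably orbit equivalent Loeb relations, then $\SSy(K)=\SSy(K')$.
\end{proposition}

\begin{proof}
Assume (1), and let $z$ be a coded set of $K$ with $z\cap\omega=Z$. Working in $K$, let $R_m$ be the quotient of $\mathbb F_2\langle x,y\rangle$ by the ideal generated by all monomials of length $m$ and all $yx^iy$ with $i\in z$. This is a finite ring in the sense of $K$. The monomial $yx^iy$ contains $yx^jy$ as a subword only if $i=j$. So for $i+2<m$, it vanishes in $R_m$ if and only if $i\in z$.

By overspill, there is a nonstandard $m$ such that $G=\mathrm{GL}_3(R_m)$ satisfies $|G|^2\leq n$. The natural homomorphism $\Gamma\to G$ kills $w_i$ if and only if $i\in Z$. Let $B$ be a Borel set of positive measure. Since $|G|/n$ is infinitesimal, there is a coded disjoint union $D\subseteq[0,n)$ of copies of $G$ with $0<\lambda(D)<\lambda(B)$. Left multiplication on each copy induces a $Z$-action on the clopen set $D$. By ergodicity, an element of $[L]$ maps almost all of $D$ into $B$. Conjugating by it and discarding an invariant null set, we obtain (2).

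Clearly (2) implies (3). Assume (3), and let $\alpha>0$ be the measure of the domain of the action. Extending the action by the identity gives a homomorphism $\rho\colon\Gamma\to[L]$. Consider the bi-invariant pseudometric
\[ \dist(g,h)=\lambda\{p:gp\neq hp\}\]
on $[L]$. Then $\dist(\rho(w_i),1)$ is $0$ for $i\in Z$ and $\alpha$ for $i\notin Z$. By the remarks following \eqref{eq:fiber}, the distance between two coded permutations is the standard part of the proportion of points of $[0,n)$ at which they differ.

Every involution $s\in[L]$ is a limit of coded involutions. To see this, apply Lemma~\ref{lem:approx} to the inclusion of $\Omega(K,n)$ in the space of types. We get a definable involution $g$ with $gp=sp$ outside a set of small measure. Whenever $gp=sp$, Lemma~\ref{lem:ehrenfeucht} shows that $p$ contains the formula $\pi gv=\pi v$. So we may redefine $g$ to be the identity where this formula fails.

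Fix a rational $\eps>0$ with $3\kappa\eps<\alpha/3$, and coded permutations $g_j$ with $\dist(g_j,\rho(s_j))<\eps$. Let $r_0,r_1,\dots$ be a primitive recursive list of the words that are trivial in $\Gamma$. For every standard $k\geq1$, there are coded permutations $\bar h=h_1,\dots,h_d$ of $[0,n)$ such that
\begin{itemize}
\item each $h_j$ differs from $g_j$ at fewer than $2\eps n$ points, and
\item $r_l(\bar h)$ moves fewer than $n/k$ points for all $l<k$.
\end{itemize}
Indeed, any sufficiently good approximations of the $\rho(s_j)$ will do. By overspill, there is such an $\bar h$ for a nonstandard $k$. It satisfies every relation of $\Gamma$ almost everywhere. So $s_j\mapsto h_j$ defines, modulo null sets, a homomorphism $\rho'\colon\Gamma\to[L]$ with $\dist(\rho(s_j),\rho'(s_j))\leq3\eps$.

Equip $L$ with the measure obtained by integrating the counting measures on its sections against $\lambda$. The action $\gamma(p,p')=(\rho(\gamma)p,\rho'(\gamma)p')$ preserves this measure, and so gives a unitary representation of $\Gamma$ on $L^2(L)$. The indicator function $\xi$ of the diagonal satisfies $\|\gamma\xi-\xi\|^2=2\,\dist(\rho(\gamma),\rho'(\gamma))$. By \eqref{eq:kazhdan},
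\[ \dist(\rho(\gamma),\rho'(\gamma))\leq3\kappa\eps<\alpha/3\quad\text{for all }\gamma\in\Gamma.\]
Fix a rational $\theta$ with $\alpha/3<\theta<2\alpha/3$. For standard $i$, we conclude that $i\in Z$ if and only if $w_i(\bar h)$ moves fewer than $\theta n$ points. This condition on $i$ is definable in $K$ from $\bar h$ and $n$, so (1) holds.

For the final statement, let $Z\in\SSy(K)$. By (2), there is a $Z$-action inside the domain of the stable orbit equivalence. Its image is a $Z$-action in $L(K',n')$, so $Z\in\SSy(K')$. The other inclusion is symmetric.
\end{proof}

\begin{theorem}\label{thm:rep}
Let $T$ and $T'$ be completions of $\PA$. If $\fg{T}\leq_B\fg{T'}$, then every nonstandard finitely generated model of $T$ has the same standard system as some nonstandard finitely generated model of $T'$. In particular, $\Rep(T')\subseteq\Rep(T)$.
\end{theorem}

\begin{proof}
Let $K\models T$ be finitely generated and let $n\in K$ be nonstandard. The measure on $\Omega(K,n)$ is nonatomic, and $L(K,n)$ is strongly ergodic by Lemma~\ref{lem:strongerg}. By Lemma~\ref{lem:agree}, its restriction to a conull set reduces to $\fg{T}$, and hence to $\fg{T'}$. By Theorem~\ref{thm:characterization}, it is stably orbit equivalent to a Loeb relation of some finitely generated $K'\models T'$. Proposition~\ref{prop:ssy} gives $\SSy(K)=\SSy(K')$.

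For the last statement, let $K$ be generated by a realization of one of Gaifman's minimal types of $T$, see~\cite{Gai} or~\cite[Chapter 3]{KS}. Then $K$ is a proper conservative extension of the prime model $\M$ of $T$. That is, every set definable with parameters in $K$ meets $M$ in a set definable in $\M$. Hence $\SSy(K)=\Rep(T)$, and therefore
\[ \Rep(T')\subseteq\SSy(K')=\SSy(K)=\Rep(T).\qedhere\]
\end{proof}

\begin{corollary}\label{cor:antichain}
There are $2^{\aleph_0}$ completions $T$ of $\PA$ for which the relations $\fg{T}$ are pairwise incomparable under Borel reducibility.
\end{corollary}

\begin{proof}
Take continuum many subsets of $\omega$, none of which is arithmetical in another. A perfect set of mutually arithmetically generic sets will do. For each such $Z$, the sets arithmetical in $Z$ form a countable Scott set, and none of these Scott sets contains another. Scott~\cite{Sco} proved that every countable Scott set equals $\Rep(T)$ for some completion $T$ of $\PA$. Now apply Theorem~\ref{thm:rep}.
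\end{proof}

\end{document}
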